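# The limiting success probability in Levine's hat puzzle is at most 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_n$ be the optimal success probability in Levine's hat game with $n$ players. The sequence $V_n$ is known to be strictly decreasing, but the best published upper bound on its limit is essentially the computer-assisted bound $V_3\le 89/256=0.3476\ldots$. We prove by hand that $V_3\le 1/3$ and that $V_n\le 1/4+O((\log\log n)^2/\log n)$. We also disprove the conjecture of Friedgut, Kalai and Kindler on independent sets in random induced subgraphs, which arose from their approach to proving $V_n\to0$.

## 1. Introduction

Each of $n$ players wears a stack of $h$ hats, each independently black or white with probability $1/2$. Every player sees all stacks but her own. The players simultaneously point to one hat each on their own heads, and they win if all these hats are black. Let $V_n$ be the supremum of the winning probability over all $h$ and all strategies. Levine conjectured that $V_n\to 0$.

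### Previous results

Buhler, Freiling, Graham, Kariv, Roche, Tiefenbruck, Van Alten and Yeroshkin [5] proved that $V_{n+1}<V_n$ for all $n$. Friedgut, Kalai and Kindler [7] proved this independently; see also Alon, Friedgut, Kalai and Kindler [2]. The paper [5] also gives Winkler's lower bound $V_n=\Omega(1/\log n)$ and the estimates
$$\frac7{20}\le V_2\le\frac{81}{224},\qquad 0.2791\le V_3\le \frac{89}{256}.$$
Both upper bounds come from computer searches. The later papers [4, 9] do not improve them.

The known lower bounds on $V_n-V_{n+1}$ are reciprocals of tower functions, and their sum over $n\ge3$ is less than $2^{-10^7}$. So, up to this correction, $89/256$ is the best published upper bound for every $n\ge 3$ and for the limit.

A second-moment argument does a little better for large $n$. Let $\sigma_i=\pm1$ record whether player $i$ is right. Then $\mathbb E\sigma_i=0$ and $\mathbb E\sigma_i\sigma_j\le 4V_2-1$ for $i\neq j$, so Cantelli's inequality gives $\lim V_n\le 1-1/(4V_2)\le 25/81=0.308\ldots$. Even the conjectured value $V_2=7/20$ would give only $2/7$ in this way.

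### New results

**Theorem 1.**

(a) $V_n\le 1/3$ for every $n\ge3$.

(b) For all integers $n,k\ge1$ and all $0<\eta<1/2$,
$$V_n\le \frac14+k^{-\eta/2}+\frac14\Big(\frac{k}{k+2}\Big)^{n-1}+\frac{n\eta}{k}.$$
Consequently
$$V_n\le\frac14+O\!\left(\frac{(\log\log n)^2}{\log n}\right)\qquad\text{and}\qquad \lim_{n\to\infty}V_n\le\frac14 .$$

Our second result concerns the approach to Levine's conjecture proposed in [2, 7]. For a graph $G$, write $\alpha(G)$ for its independence number and $\bar\alpha(G)=\alpha(G)/|V(G)|$. The following conjecture is [7, Conjecture 2.9], in the form given in [2].

> For every $c>0$ there is $\varepsilon>0$ with the following property. If $\bar\alpha(G)\ge c$ and $R$ is a uniformly random vertex subset, then $\mathbb E\,\alpha(G[R])\le\alpha(G)-\varepsilon|V(G)|$.

A stronger version, in which vertices are retained in blocks, would imply Levine's conjecture [2]. Alon [1] proved the displayed statement for $c>1/4$, and for regular graphs when $c>1/8$. We show that it is false in general, and hence so is the stronger version.

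**Theorem 2.** For every $p\in(0,1)$ and $\varepsilon>0$ there is a graph $G$ with $\bar\alpha(G)\ge p/68$ such that, if each vertex is put in $R$ independently with probability $p$, then
$$\mathbb P\big(\alpha(G[R])=\alpha(G)\big)\ge1-\varepsilon .$$

Levine's conjecture itself remains open, and we do not improve the bounds on $V_2$.

### Method

Following [2, 7], we relax the game so that a player may name any maximal intersecting family instead of a single hat, and we remove one player at a time. Relaxed strategies can be combined by taking medians. This gives a form of Hajnal's lemma [8] on the union and intersection of maximum independent sets, the lemma used by Alon in [1]. One application proves Theorem 1(a).

That argument cannot simply be repeated. It needs the removed player to name a single hat, and medians destroy this property. The main new idea is to penalize a relaxed strategy for its sensitivity to the density of black hats. The penalty is small for ordinary strategies, behaves well under medians, and pays for the error caused by the relaxation. The penalized optimum then satisfies a linear recursion in the number of players.

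## 2. Relaxed strategies and medians

Fix $h$ and let $\Omega=\{0,1\}^h$, with $1$ meaning black. None of our bounds depends on $h$. Write $\bar x$ for the complement of $x\in\Omega$, and $\mu_p$ for the product measure in which each coordinate is $1$ with probability $p$. Expectations are uniform unless stated otherwise.

A *vote* is an increasing function $v:\Omega\to\{0,1\}$ with $v(\bar x)=1-v(x)$ for all $x$. Every vote has mean $1/2$ and vanishes at the all-white stack. Each coordinate function is a vote.

A *relaxed strategy* for $m$ players is a tuple $F=(F_1,\dots,F_m)$ of functions $F_i:\Omega^m\to\{0,1\}$ such that $F_i$ is a vote in its $i$th argument whenever the other arguments are fixed. Put
$$W_F=\prod_{i=1}^mF_i,\qquad w(F)=\mathbb E\,W_F .$$
An ordinary strategy gives a relaxed one: let $F_i$ be the colour of the hat chosen by player $i$. Then $w(F)$ is its winning probability.

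For $s\ge1$ and bits $t_0,\dots,t_s$, define
$$M_s(t_0,\dots,t_s)=\operatorname{median}\Big(\min_{j<s}t_j,\ t_s,\ \max_{j<s}t_j\Big).$$
This function is increasing, and complementing all its inputs complements its output. Sorting three numbers preserves their sum, so
$$\min_{j\le s}t_j+M_s+\max_{j\le s}t_j=\min_{j<s}t_j+t_s+\max_{j<s}t_j .$$
Summing over $s=1,\dots,k$ gives
$$\sum_{s=1}^kM_s(t_0,\dots,t_s)=\sum_{s=1}^kt_s+2t_0-\min_{0\le s\le k}t_s-\max_{0\le s\le k}t_s. \tag{1}$$

**Lemma 3.** Let $F^0,\dots,F^k$ be relaxed $m$-player strategies, and let $J^s:\Omega^m\to\{0,1\}$ satisfy $J^s\le W_{F^s}$. For $1\le s\le k$ define, pointwise,
$$G_i^s=M_s(F_i^0,\dots,F_i^s),\qquad K^s=M_s(J^0,\dots,J^s).$$
Then $G^s$ is a relaxed strategy, $K^s\le W_{G^s}$, and $K^s\le\max_jJ^j$. Moreover,
$$\sum_{s=1}^k\mathbb EK^s=\sum_{s=1}^k\mathbb EJ^s+2\,\mathbb EJ^0-\mathbb E\min_{0\le s\le k}J^s-\mathbb E\max_{0\le s\le k}J^s. \tag{2}$$

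*Proof.* Since $M_s$ is increasing and commutes with complementation, applying it to votes gives a vote. Since $J^j\le F_i^j$ for all $i$ and $j$, we have $K^s\le G_i^s$ for all $i$. The inequality $K^s\le\max_jJ^j$ is immediate, and (2) is the expectation of (1). ∎

## 3. Three players

We first check that the folklore bound $V_2\le3/8$ (see [5, Theorem 1]) survives the relaxation.

**Lemma 4.** Every relaxed two-player strategy $F$ has $w(F)\le3/8$.

*Proof.* Exactly one of $F_1(x,y)$ and $F_1(\bar x,y)$ equals $1$. Hence
$$W_F(x,y)+W_F(\bar x,y)\le\max\{F_2(x,y),F_2(\bar x,y)\}.$$
For fixed $x$, the right side is the indicator of a union of two increasing events in $y$, each of probability $1/2$. By Harris's inequality, increasing events are nonnegatively correlated under a product measure, so this union has probability at most $3/4$. Thus $2w(F)\le3/4$. ∎

**Proof of Theorem 1(a).** Since $V_n$ is nonincreasing, it suffices to take $n=3$. Fix an ordinary strategy, and let $a(g)$ be the position chosen by the third player when she sees $g\in\Omega^2$. For $y\in\Omega$ and $0<t<1$, define
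$$r_y(g)=y_{a(g)},\qquad \beta(y)=\max_F\mathbb E_g[W_F(g)\,r_y(g)],\qquad B(t)=\mathbb E_{y\sim\mu_t}\beta(y),$$
where $F$ ranges over relaxed two-player strategies. The given strategy wins with probability at most $B(1/2)$. By Lemma 4, $B(t)\le3/8$ for all $t$.

Suppose $y$ has black hats exactly at positions $b_1,\dots,b_k$, with $k\ge1$. Let $y^0=y$, and obtain $y^s$ from $y$ by making hat $b_s$ white. Choose $F^s$ attaining $\beta(y^s)$, and apply Lemma 3 with $J^s=W_{F^s}r_{y^s}$.

We have $\max_sJ^s\le r_y$. Also $\min_sJ^s=0$, because every position is white in some $y^s$. Finally $K^s\le W_{G^s}r_y$, so $\mathbb EK^s\le\beta(y)$. Therefore (2) gives
$$\sum_{s=1}^k\big(\beta(y)-\beta(y^s)\big)\ge2\beta(y)-\mathbb E_g\,r_y(g). \tag{3}$$
This also holds when $y$ is all white, as both sides are then zero.

Average (3) over $y\sim\mu_t$. Differentiating the product measure one coordinate at a time shows that the left side averages to $tB'(t)$. Hence $tB'(t)\ge2B(t)-t$, which says that $(B(t)-t)/t^2$ is nondecreasing. Comparing $t=1/2$ with $t=3/4$,
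$$4B(1/2)-2\le\frac{16}9\Big(\frac38-\frac34\Big)=-\frac23 .$$
So $B(1/2)\le1/3$. ∎

## 4. Thinning a stack

Fix $0<\eta<1/2$. In this section and the next, put
$$p=\frac12+\eta,\qquad\delta=1-\frac1{2p}\ge\eta,\qquad\theta=\frac\eta2 .$$
A *thinning* of $z\in\Omega$ is obtained by making each black hat of $z$ white, independently with probability $\delta$. If $z\sim\mu_p$, then its thinning is uniform, since $p(1-\delta)=1/2$.

In Section 3 we could make a guess fail by whitening one hat. The next lemma is the substitute for general votes. Its proof is a version, for monotone functions, of Borell's reverse hypercontractive inequality [3].

**Lemma 5.** Let $z\sim\mu_p$ and, given $z$, let $y^0,\dots,y^k$ be independent thinnings of $z$, where $k\ge1$. For every vote $v$,
$$\mathbb P\big(v(y^0)=\dots=v(y^k)=1\big)\le2k^{-\theta}.$$

*Proof.* Let $Tf(z)$ be the expected value of $f$ at a thinning of $z$. We claim that every decreasing $f:\Omega\to(0,\infty)$ satisfies
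$$\mathbb E_{z\sim\mu_p}\big[(Tf(z))^{-\theta}\big]\le\big(\mathbb E f^\theta\big)^{-1}. \tag{4}$$

First let $h=1$. By scaling we may take $f(0)=1$ and $f(1)=t\in(0,1]$. Then (4) reads
$$1-p+p\big(\delta+(1-\delta)t\big)^{-\theta}\le\frac2{1+t^\theta}.$$
Call the two sides $L(t)$ and $U(t)$. They agree at $t=1$. We have $(1-\delta)(1+\theta)\le(1-\eta)(1+\eta/2)\le1-\theta$, so the weighted AM–GM inequality gives
$$\big(\delta+(1-\delta)t\big)^{1+\theta}\ge t^{(1-\delta)(1+\theta)}\ge t^{1-\theta}.$$
Consequently
$$L'(t)=-\frac\theta2\big(\delta+(1-\delta)t\big)^{-1-\theta}\ge-\frac\theta2t^{\theta-1}\ge-\frac{2\theta t^{\theta-1}}{(1+t^\theta)^2}=U'(t).$$
Hence $L\le U$ on $(0,1]$.

For general $h$ we use induction. Write $\mathrm H(Z)=(\mathbb EZ^{-1})^{-1}$ for the harmonic mean, which is increasing and concave in the positive random variable $Z$. Then (4) says $\mathrm H_z((Tf)^\theta)\ge\mathbb Ef^\theta$. Split $z=(z_1,z')$ and correspondingly $T=T_1T'$. The function $T'f(y_1,z')$ is decreasing in $y_1$. The case $h=1$, concavity, and the induction hypothesis give, in that order,
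$$\mathrm H_{z'}\mathrm H_{z_1}\big((T_1T'f)^\theta\big)\ge\mathrm H_{z'}\big(\mathbb E_{y_1}(T'f)^\theta\big)\ge\mathbb E_{y_1}\mathrm H_{z'}\big((T'f)^\theta\big)\ge\mathbb Ef^\theta .$$
This proves (4).

Now let $u=T(1-v)$. This is positive everywhere, because a thinning can be all white. Apply (4) to $f=1-v+\tau$ and let $\tau\downarrow0$, obtaining $\mathbb E_zu^{-\theta}\le2$. Since $e^{-x}\le x^{-\theta}$ for $x>0$, the probability in the lemma is
$$\mathbb E_z(1-u)^{k+1}\le\mathbb E_ze^{-ku}\le k^{-\theta}\,\mathbb E_zu^{-\theta}\le2k^{-\theta}.\qquad∎$$

## 5. Many players

Fix $k\ge1$. Let $\mathbb E^{(i)}$ denote expectation when stack $i$ has law $\mu_p$ and the other stacks are uniform, all independently. For a relaxed $m$-player strategy $F$, define
$$c_i(F)=\mathbb E^{(i)}F_i-\frac12,\qquad C(F)=\sum_{i=1}^mc_i(F).$$
Votes are increasing, so $c_i(F)\ge0$. Define the penalized optimum
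$$\Phi_m=\max_F\Big(w(F)-\frac{C(F)}k\Big),$$
where $F$ ranges over relaxed $m$-player strategies. An ordinary strategy has $c_i=\eta$ for every $i$. Hence
$$\text{every ordinary $n$-player strategy wins with probability at most }\ \Phi_n+\frac{n\eta}k. \tag{5}$$

The next lemma shows that all $k$ medians together add only twice the penalty of a single strategy.

**Lemma 6.** In the setting of Lemma 3,
$$\sum_{s=1}^kC(G^s)\le\sum_{s=1}^kC(F^s)+2C(F^0).$$

*Proof.* Fix $i$, and put $D=\min_{0\le s\le k}F_i^s+\max_{0\le s\le k}F_i^s$. Complementing stack $i$ changes $D$ to $2-D$, so $\mathbb ED=1$. Since $D$ is increasing in stack $i$, it follows that $\mathbb E^{(i)}D\ge1$. By (1),
$$\sum_{s=1}^k\big(c_i(G^s)-c_i(F^s)\big)=2\,\mathbb E^{(i)}F_i^0-\mathbb E^{(i)}D\le2c_i(F^0).$$
Sum over $i$. ∎

**Proposition 7.** For every $m\ge2$,
$$(k+2)\Phi_m\le k\,\Phi_{m-1}+\frac12+2k^{-\theta}.$$

*Proof.* Let $F$ attain $\Phi_m$. Fixing the last stack to be $y$ gives a relaxed strategy $F^y$ for the first $m-1$ players, namely $F_i^y(g)=F_i(g,y)$ for $g\in\Omega^{m-1}$. Put
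$$J^y(g)=W_F(g,y)\le W_{F^y}(g),\qquad S(y)=\mathbb E_gJ^y(g)-\frac{C(F^y)}k .$$
For $i<m$ we have $\mathbb E_y\,c_i(F^y)=c_i(F)$. Therefore
$$\mathbb E_yS(y)=\Phi_m+\frac{c_m(F)}k. \tag{6}$$

Choose $z,y^0,\dots,y^k$ as in Lemma 5. For each outcome, apply Lemma 3 to the strategies $F^{y^s}$ and the functions $J^{y^s}$. Each resulting $G^s$ is a relaxed $(m-1)$-player strategy, so
$$\Phi_{m-1}\ge w(G^s)-\frac{C(G^s)}k\ge\mathbb E_gK^s-\frac{C(G^s)}k .$$
Sum over $s=1,\dots,k$ and use (2) and Lemma 6:
$$k\,\Phi_{m-1}\ge\sum_{s=1}^kS(y^s)+2S(y^0)-\mathbb E_g\min_sJ^{y^s}(g)-\mathbb E_g\max_sJ^{y^s}(g). \tag{7}$$

We now average (7) over $z,y^0,\dots,y^k$.

- Each $y^s$ is uniform, so the mean of $S(y^s)$ is given by (6).
- We have $J^{y^s}(g)\le F_m(g,y^s)$, and $F_m(g,\cdot)$ is a vote for every $g$. By Lemma 5, the minimum has mean at most $2k^{-\theta}$.
- Since $y^s\le z$ for all $s$, the maximum is at most $F_m(g,z)$, whose mean is $\frac12+c_m(F)$.

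Thus
$$k\,\Phi_{m-1}\ge(k+2)\Big(\Phi_m+\frac{c_m(F)}k\Big)-2k^{-\theta}-\frac12-c_m(F).$$
The terms involving $c_m(F)$ add up to $2c_m(F)/k\ge0$, and the proposition follows. ∎

**Proof of Theorem 1(b).** Put $\lambda=\frac14+k^{-\theta}$. Proposition 7 says that
$$\Phi_m-\lambda\le\frac k{k+2}\,(\Phi_{m-1}-\lambda).$$
Since $\Phi_1\le1/2$, it follows that
$$\Phi_n\le\frac14+k^{-\eta/2}+\frac14\Big(\frac k{k+2}\Big)^{n-1}.$$
This holds for every $h$, so (5) gives the stated bound on $V_n$.

For large $n$, take $k=\lceil n/\ln\ln n\rceil$ and $\eta=4\ln\ln n/\ln n$. Then $k\ge\sqrt n$, so $k^{-\eta/2}\le1/\ln n$. Also
$$\Big(\frac k{k+2}\Big)^{n-1}\le e^{-2(n-1)/(k+2)}\le\frac1{\ln n},\qquad\frac{n\eta}k\le\frac{4(\ln\ln n)^2}{\ln n}.$$
This proves the asymptotic statement. ∎

**Remark (the constant 1/4).** The approach of [2, 7] treats the winning sets of the first $n-1$ players as independent sets in a graph. The last player's guess assigns a hat to each vertex, and a vertex is retained if its hat is black. No argument valid for all graphs can force a loss in this step at densities up to $1/4$.

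To see this, take the shift graph used in [1]. Its vertices are the ordered pairs of distinct elements of $\{1,\dots,h\}$, and $(a,b)$ is adjacent to $(b,c)$. Its independent sets are the subsets of the sets $X\times X^c$, so its independence ratio is $1/4+O(1/h)$. Assign hat $a$ to the vertex $(a,b)$. If $X$ is the set of black hats, then all of $X\times X^c$ is retained, and this set has expected density $1/4$.

## 6. Independent sets in random induced subgraphs

For a graph $H$, let $\varepsilon_p(H)$ be the probability that $\alpha(H[R])<\alpha(H)$, where $R$ contains each vertex independently with probability $p$. This is nonincreasing in $p$.

The next lemma essentially squares the failure probability, at a small cost in $p$ and in the independence ratio. It uses a consistency graph in the style of Feige, Goldwasser, Lovász, Safra and Szegedy [6], built from the rows and columns of low-degree polynomials.

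**Lemma 8.** Let $H$ be a graph, $Q\ge3$ a prime power, and $p\in(0,1)$. There is a graph $H'$ with
$$\bar\alpha(H')\ge\Big(1-\frac2Q\Big)\bar\alpha(H),\qquad\varepsilon_p(H')\le4Q^8\,\varepsilon_{p(1-1/Q)}(H)^2 .$$

*Proof.* Put $\alpha=\alpha(H)$ and $\varepsilon=\varepsilon_{p(1-1/Q)}(H)$. Let $\mathcal L$ be the set of the $Q^2$ affine functions $\mathbb F_Q\to\mathbb F_Q$. Let $\mathcal P$ be the set of the $Q^4$ functions $f(u,v)=a+bu+cv+duv$ on $\mathbb F_Q^2$. Two distinct $f,f'\in\mathcal P$ satisfy $f(u,\cdot)=f'(u,\cdot)$ for at most one $u$.

*Construction.* Take the following disjoint copies of $H$:

- a *main* copy $H_f$ for each $f\in\mathcal P$;
- a *row* copy $A_{u,\ell}$ for each $u\in\mathbb F_Q$ and $\ell\in\mathcal L$;
- a *column* copy $B_{v,\ell}$ for each $v\in\mathbb F_Q$ and $\ell\in\mathcal L$;
- $2Q-1$ *spare* copies.

There are $N=Q^4+2Q^3+2Q-1\le2Q^4$ copies in all. Add all edges between the following pairs of copies:

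- $A_{u,\ell}$ and $A_{u,\ell'}$, and likewise $B_{v,\ell}$ and $B_{v,\ell'}$, whenever $\ell\ne\ell'$;
- $A_{u,\ell}$ and $B_{v,\ell'}$ whenever $\ell(v)\ne\ell'(u)$;
- each spare copy and each row or column copy.

Finally, give every vertex of every main copy a label in $\mathbb F_Q$, to be chosen below. Join each vertex of $H_f$ with label $u$ to all of $A_{u,f(u,\cdot)}$. This defines $H'$.

*The independence number.* We claim that, for every labelling,
$$\alpha(H')=(Q^4+2Q-1)\,\alpha. \tag{8}$$
The main and spare copies together contain an independent set of this size. For the upper bound, we show that any independent set $I$ meets at most $Q^4+2Q-1$ copies.

If $I$ meets a spare copy, then it meets no row or column copy, and we are done. Otherwise, note that $I$ meets at most one row copy for each $u$ and at most one column copy for each $v$. So we are done unless it meets exactly $2Q$ such copies, say $A_{u,\ell_u}$ and $B_{v,\ell'_v}$ for $u,v\in\mathbb F_Q$. In that case $\ell_u(v)=\ell'_v(u)$ for all $u,v$. This common value $f(u,v)$ is affine in each variable, so $f\in\mathcal P$. Every vertex of $H_f$ is joined to all of some $A_{u,\ell_u}$, so $I$ misses $H_f$.

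This proves (8). Since $(Q^4+2Q-1)/N\ge1-2/Q$, the bound on $\bar\alpha(H')$ follows.

*The failure probability.* Choose the labels independently and uniformly at random, and independently retain each vertex with probability $p$. Call a copy *bad* if its retained vertices contain no independent set of size $\alpha$. Copies are bad independently, each with probability at most $\varepsilon$. So the probability that at least two copies are bad is at most $\binom N2\varepsilon^2\le2Q^8\varepsilon^2$.

For $f'\ne f$, call $H_{f'}$ *$f$-bad* if it has no independent set of size $\alpha$ consisting of retained vertices whose labels $u$ satisfy $f'(u,\cdot)\ne f(u,\cdot)$. At most one label is excluded, so each vertex of $H_{f'}$ is available independently with probability at least $p(1-1/Q)$. Hence $H_{f'}$ is $f$-bad with probability at most $\varepsilon$.

Associate a polynomial $f_K$ with each main or spare copy $K$: put $f_K=f$ if $K=H_f$, and $f_K=0$ if $K$ is spare. For $f'\ne f_K$, the events "$K$ is bad" and "$H_{f'}$ is $f_K$-bad" concern different copies, so they are independent. There are at most $2Q^8$ such pairs $(K,f')$.

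Therefore, with probability at least $1-4Q^8\varepsilon^2$, at most one copy is bad, and for no pair $(K,f')$ do both of these events occur. Suppose this is the case.

If no main or spare copy is bad, then these copies contain a retained independent set of size (8).

Otherwise, let $K$ be the unique bad copy and put $f=f_K$. Take a retained independent set of size $\alpha$ in each of the $2Q$ copies $A_{u,f(u,\cdot)}$ and $B_{v,f(\cdot,v)}$. Take one also in each of the $Q^4-1$ copies $H_{f'}$ with $f'\neq f$, avoiding the excluded label; this is possible because none of them is $f$-bad. The union is independent and has size (8).

So the average of $\varepsilon_p(H')$ over the labellings is at most $4Q^8\varepsilon^2$. Fix a labelling that achieves this bound. ∎

**Proof of Theorem 2.** Put $Q_j=2^{j+3}$ for $j\ge0$, so that $\sum_j1/Q_j=1/4$. Define
$$p_0=\frac{3p}4,\qquad p_{j+1}=\frac{p_j}{1-1/Q_j}.$$
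Since $\prod_j(1-1/Q_j)\ge3/4$, we have $p_j\le p$ for all $j$.

Let $H_0$ be the complete graph on $t=\lceil33/p\rceil\le34/p$ vertices. Obtain $H_{j+1}$ from $H_j$ by Lemma 8, with parameters $Q_j$ and $p_{j+1}$. Then
$$\bar\alpha(H_j)\ge\frac1t\prod_{i\ge0}\Big(1-\frac2{Q_i}\Big)\ge\frac1{2t}\ge\frac p{68}.$$

Put $e_j=2^{8j+34}\,\varepsilon_{p_j}(H_j)$. Since $4Q_j^8=2^{8j+26}$, Lemma 8 gives $e_{j+1}\le e_j^2$. Also
$$\varepsilon_{p_0}(H_0)=(1-3p/4)^t\le e^{-99/4}<2^{-35},$$
so $e_0<1/2$. Hence $\varepsilon_p(H_j)\le\varepsilon_{p_j}(H_j)\le e_j\le2^{-2^j}$. Take $G=H_j$ with $j$ large. ∎
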